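# Liouville integrability of periodic reductions of higher quotient-difference schemes, and its failure for the HADT equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quotient-quotient-difference (QQD) scheme and the higher analogue of the discrete-time Toda (HADT) equation have well-posed $\mathbf s$-periodic reductions for all periods outside two directions. We decide the Liouville integrability of all of them. The QQD scheme belongs to a family of three-dimensional lattice systems, one for each order $q$, which arise from orthogonal polynomials on arbitrary algebraic curves. For every admissible lattice of periods we construct a well-posed initial value problem, an invariant Poisson bracket and a complete set of commuting integrals, and we linearise the dynamics on Jacobians. Every well-posed reduction of the HADT equation becomes Liouville integrable after division by a two-dimensional gauge group. Before this division none is, although its independent integrals number at least half the dimension.

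## 1. Introduction

The QQD scheme is the system of partial difference equations

$$
\begin{aligned}
u_{l+2,m}+v_{l+1,m}+w_{l+1,m+1}&=u_{l,m+3}+v_{l+1,m+1}+w_{l+1,m},\\
u_{l,m+3}\,v_{l,m+1}&=u_{l+1,m}\,v_{l+1,m},\\
u_{l,m+2}\,w_{l,m}&=u_{l+1,m}\,w_{l+1,m}.
\end{aligned}\tag{1.1}
$$

Spicer, Nijhoff and van der Kamp [1] found it in the theory of orthogonal polynomials on an elliptic curve, where it replaces Rutishauser's quotient-difference (QD) algorithm. The substitution

$$
u_{l,m}=\frac{\sigma_{l+1,m}\sigma_{l-1,m+1}}{\sigma_{l,m}\sigma_{l,m+1}},\quad
v_{l,m}=\frac{\sigma_{l,m}\sigma_{l,m+3}}{\sigma_{l+1,m}\sigma_{l-1,m+3}},\quad
w_{l,m}=\frac{\sigma_{l,m+1}\sigma_{l,m+2}}{\sigma_{l+1,m}\sigma_{l-1,m+3}}\tag{1.2}
$$

solves the last two equations and turns the first into their HADT equation.

Let $\mathbf s=(s_1,s_2)\in\mathbb Z^2$ satisfy $s_2(2s_1+s_2)\ne0$, and put

$$M=\max\{|s_1|,|s_1+s_2|\}.$$

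It is shown in [1] that the $\mathbf s$-periodic solutions of either equation are generated by birational maps of dimension $4M$. Integrals are computed there for $\mathbf s=(2,-1)$ and $(2,-3)$. Invariant Poisson structures, involutivity and the number of integrals for general $\mathbf s$ are left open. Chang, Chen, Hu and Tam [2] later gave "hungry" versions of both equations, with Lax pairs. Van der Kamp, Quispel and Zhang [3] obtained all of these as reductions of one three-dimensional equation. To our knowledge the Liouville integrability of the periodic reductions has remained open.

We work over $\mathbb C$. Commuting birational maps of an $n$-dimensional variety are called *Liouville integrable* if they preserve a Poisson bracket on the field of rational functions, of rank $2r$ say, and have $n-r$ algebraically independent rational integrals in involution. Put

$$g_{\mathbf s}=\begin{cases}2M-2,&\mathbf s\notin2\mathbb Z^2,\\2M-3,&\mathbf s\in2\mathbb Z^2.\end{cases}$$

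We prove the following.

- Every admissible periodic reduction of a three-dimensional system of arbitrary order $q$ is well-posed and Liouville integrable (Theorem 5). The family includes the QD algorithm, the QQD scheme and the hungry QQD scheme.
- For every $\mathbf s$ as above, the QQD reduction has an invariant bracket of rank $2g_{\mathbf s}$ and $4M-g_{\mathbf s}$ independent integrals in involution (Corollary 6).
- The HADT reduction is Liouville integrable modulo its gauge group (Theorem 7). Without this quotient it is never Liouville integrable (Theorem 8).

Liouville integrability is known for families of reductions of the lattice KdV equation [4, 5]. Iwao [6] solved the generalised periodic discrete Toda equation by spectral methods. Izosimov [7] found Poisson structures and commuting invariants for refactorisation maps of periodic difference operators. The closest general result is the theorem of Goncharov and Kenyon [8], which attaches an integrable dimer system to every lattice polygon; its inverse spectral problem was solved by Fock [9].

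Our spectral data are modelled on those of [8]. We use the Baker–Akhiezer construction of Krichever [10] and of van Moerbeke and Mumford [11], and the Darboux coordinates of Beauville and Sklyanin [12, 13]. The results do not follow by specialising a statement about generic dimer data. The curves of the QQD and HADT reductions can be forced to be tangent to the toric boundary, and each tangency contributes extra variables. Moreover, the spectral data have to be matched with initial values for every period.

We give the brackets in Darboux coordinates, and not as closed formulae in $u,v,w$. The two excluded directions and the intermediate bilinear system of [1] are not treated.

## 2. The QQD scheme and its higher analogues from orthogonal polynomials

Fix $q\ge1$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$. Consider the linear problem

$$
\psi(x+e_2)=\psi(x+e_1)+U(x)\psi(x),\qquad
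\psi(x+e_3)=\sum_{i=0}^qR_i(x)\psi(x+ie_1),\tag{2.1}
$$

with $R_q=1$. Compute $\psi(x+e_2+e_3)$ in two ways and compare the coefficients of $\psi(x+ie_1)$. With $R_{-1}=0$, this gives for $0\le i\le q$ the equations

$$
\mathcal E_i(x):\quad R_{i-1}(x+e_1)+U(x+e_3)R_i(x)=R_{i-1}(x+e_2)+R_i(x+e_2)U(x+ie_1).\tag{2.2}
$$

Using the first relation in (2.1), the second can be rewritten as $\psi(x+e_3)=\sum_i\widetilde R_i(x)\psi(x+ie_2)$. The change from $R$ to $\widetilde R$ is unitriangular, with coefficients polynomial in shifts of $U$.

A solution of the first relation on a quadrant $x+\mathbb Ne_1+\mathbb Ne_2$ can be prescribed freely on either bounding ray. System (2.2) says that the second relation sends such solutions to solutions in the next layer. Hence $(-U,\widetilde R)$ satisfies (2.2) with $e_1$ and $e_2$ interchanged. We call a solution *regular* if $U$, $R_0$ and $\widetilde R_0$ vanish nowhere.

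### 2.1. Orthogonal polynomials on a curve

The adjacency mechanism of [1] produces (2.1) on any curve. Take a curve of genus $g_0$ with a marked point, and consider the functions that are regular away from that point. Let $\lambda$ be a monic one with a pole of order $q$. Choose a basis of monic functions $\epsilon_i$, of pole order $i$, with $\epsilon_{i+q}=\lambda\epsilon_i$. Take a bilinear form with $\langle\lambda P,Q\rangle=\langle P,\lambda Q\rangle$ and non-zero Hankel determinants.

For large $l$ and $m$, let $P^{(m)}_l$ be monic of pole order $l$ and orthogonal to $\epsilon_m,\dots,\epsilon_{m+l-g_0-1}$. The functions of pole order at most $l+k$ that satisfy these orthogonality conditions have the basis $P_l^{(m)},\dots,P^{(m)}_{l+k}$. They include $P^{(m-1)}_{l+1}$ when $k=1$, and $\lambda P_l^{(m+q)}$ when $k=q$. Thus

$$\psi(x)=\lambda^{x_3}P^{(qx_3-x_2)}_{x_1+x_2}$$

satisfies (2.1). The case $q=1$ gives the QD algorithm.

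### 2.2. The QQD scheme

System (1.1) is the compatibility condition of the recurrences

$$
\begin{aligned}
\psi_{l+1,m}&=\psi_{l+1,m+1}+u_{l,m}\psi_{l,m+1},\\
\lambda\psi_{l,m+3}&=\psi_{l+2,m}+v_{l,m}\psi_{l+1,m}-w_{l,m}\psi_{l+1,m+1},
\end{aligned}\tag{2.3}
$$

see [1]. Put $(l,m)=\pi(x):=(x_1+x_2,\,2x_3-x_2)$ and $\psi(x)=\lambda^{x_3}\psi_{l,m}$. Then (2.3) becomes (2.1) with $q=2$ and

$$
U=u_{l,m-1},\qquad R_1=u_{l+1,m-1}+v_{l,m-1}-w_{l,m-1},\qquad R_0=u_{l,m-1}v_{l,m-1},
$$

while $\widetilde R_0=u_{l,m-1}w_{l,m-1}$. So the nowhere vanishing $\mathbf s$-periodic solutions of (1.1) are the regular solutions of (2.2) with period lattice

$$
\Lambda_{\mathbf s}=\pi^{-1}(\mathbb Z\mathbf s)=\mathbb Z(-2,2,1)+\mathbb Z(s_1+s_2,-s_2,0).\tag{2.4}
$$

The hungry scheme of [2], with odd step $p$, arises in the same way from $\pi(x)=(x_1+x_2,\,2x_3-px_2)$. For even $p$ it splits into two uncoupled systems of this kind.

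## 3. Periodic reduction

### 3.1. Initial value problems

Define the linear forms

$$a(x)=-x_1-x_2-qx_3,\qquad b(x)=x_1,\qquad c(x)=x_2,\qquad d(x)=x_3.$$

They satisfy $a+b+c+qd=0$.

**Definition 1.** A rank two lattice $\Lambda\subset\mathbb Z^3$ is *admissible* if the restrictions of $a,b,c,d$ to $\Lambda$ are non-zero and none is a positive multiple of another. Write $p(\Lambda)=\ell_p\mathbb Z$, with $\ell_p>0$, for $p=a,b,c,d$. Let $N\subset\Lambda\otimes\mathbb R$ be the convex lattice quadrilateral whose sides have inner normals $a,b,c,d$ and lattice lengths $\ell_a,\ell_b,\ell_c,q\ell_d$. Let $n$ be twice its area, and $g$ its number of interior lattice points.

The quadrilateral closes because $a+b+c+qd=0$. Pick's formula gives

$$n=2g+\ell_a+\ell_b+\ell_c+q\ell_d-2.\tag{3.1}$$

**Proposition 2.** *Let $\Lambda$ be admissible. There are $n$ values of the fields $U,R_i$ (or $U,\widetilde R_i$) which determine any regular $\Lambda$-periodic solution of (2.2). They do so through a recursion that uses each equation once and divides only by values of $U$, $R_0$ or $\widetilde R_0$.*

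The proof, which specifies these *initial values*, is in Appendix A. That the recursion never divides by zero for generic initial values will follow from Theorem 5.

### 3.2. Spectral data

Let $\mathbb T=\operatorname{Hom}(\Lambda,\mathbb C^*)$, with characters $\chi^\nu$, $\nu\in\Lambda$. A Laurent polynomial $f$ with Newton polygon $N$ defines a curve $\Gamma$ in the toric surface of $N$, and $\Gamma$ avoids the fixed points of the torus.

Let $\nu_p$ be the anticlockwise primitive vector along the side with normal $p$. Then $\chi^{\nu_p}$ is a coordinate on the corresponding boundary orbit, and $\Gamma$ meets that orbit at the roots of the restriction of $f$ to the side. The roots $\rho$ on the four sides may be prescribed freely, subject to $\prod(-\rho)=1$. They determine the boundary coefficients of $f$ up to a common factor.

We always require the restriction of $f$ to side $a$ to be a monomial times $(\chi^{\nu_a}-1)^{\ell_a}$. This normalises $f$, and $\Gamma$ meets that orbit in a single point $A$.

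**Framings.** Let $\varepsilon$ be a character of $\Lambda$ with values $\pm1$, trivial unless stated otherwise. Suppose all roots on a side $p\in\{a,b,c\}$ equal $\varepsilon(\nu_p)$, and let $P$ be the corresponding point of $\Gamma$. Put $\zeta=\chi^{\nu_p}-\varepsilon(\nu_p)$, and choose $\nu'$ with $p(\nu')=\ell_p$. Near $P$ the curve is

$$\zeta^{\ell_p}=K\chi^{\nu'}+O(\zeta\chi^{\nu'},\chi^{2\nu'}).$$

Up to a non-zero factor, $K$ is a signed sum of the coefficients of $f$ in the lattice row next to the side. If $K\neq0$, then $\Gamma$ is smooth at $P$, with local parameter $\zeta$.

A *framing* at $P$ is a sequence of non-zero leading terms $t_i\in\mathbb C^*\zeta^i$, $i\in\mathbb Z$, such that $t_0=1$ and, as leading terms,

$$t_{i+p(\nu)}=\varepsilon(\nu)\chi^\nu t_i\qquad(\nu\in\Lambda).\tag{3.2}$$

Define $J_i$ by $\zeta t_i=J_it_{i+1}$. Condition (3.2) says that $J_i$ is $\ell_p$-periodic and $J_0\cdots J_{\ell_p-1}=\varepsilon(\nu')K$. So a framing has $\ell_p-1$ free parameters.

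**Smoothness.** The row next to a side always contains a lattice point of $N$, and an interior one if $g\ge1$. To see this, take the triangle spanned by a primitive segment of the side and a lattice point off the side, interior if possible, and triangulate it unimodularly.

Hence $K\ne0$ at $A$ for general $f$. Since $A$ is the only base point of our linear system, Bertini's theorem shows that the general $\Gamma$ is smooth. It is connected, being ample, and by adjunction its genus is $g$ [14].

**Markings.** A *marking* writes the intersections of $\Gamma$ with the orbits $b,c,d$ as

$$B_1+\dots+B_{\ell_b},\qquad C_1+\dots+C_{\ell_c},\qquad Q_1+\dots+Q_{\ell_d}.$$

Here $B_i$ and $C_i$ are points, and each $Q_i$ is an effective divisor of degree $q$. The indices are extended periodically.

Let $\mathcal B$ be the variety of triples consisting of $f$, a marking and a framing at $A$. Let $\mathcal S\to\mathcal B$ be the family of effective divisors $D$ of degree $g$ on $\Gamma$. Its fibres are birational to the Jacobians.

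The relation among the roots can be solved for $B_1$, and the relation among the $J_i$ for $J_0$. So $\mathcal B$ and $\mathcal S$ are irreducible, and by (3.1)

$$\dim\mathcal B=(\ell_b+\ell_c+q\ell_d-1)+(\ell_a-1)+g=n-g,\qquad\dim\mathcal S=n.$$

### 3.3. Solutions from spectral data

With the usual convention for sums with negative upper limit, put

$$E(x)=a(x)A+\sum_{i=1}^{x_1}B_i+\sum_{i=1}^{x_2}C_i+\sum_{i=1}^{x_3}Q_i.$$

This divisor has degree zero, and

$$E(x+\nu)=E(x)+\operatorname{div}\chi^\nu\qquad(\nu\in\Lambda).\tag{3.3}$$

Write $H^0(D')$ for the space of functions $F$ with $\operatorname{div}F\ge-D'$. A general divisor class of degree $g-1$ is not effective. So for very general $D$, meaning $D$ outside countably many proper subvarieties,

$$H^0(D-E(x)-P)=0\quad\text{for all }x\text{ and all boundary points }P\in\Gamma.\tag{3.4}$$

By Riemann–Roch, $H^0(D-E(x))$ is then one-dimensional. Let $\psi(x)$ be its element with leading term $t_{a(x)}$ at $A$. Then $\psi(0)=1$ and

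$$\operatorname{div}\psi(x)=D(x)-D+E(x),\tag{3.5}$$

where $D(x)$ is effective of degree $g$. By (3.4), $D(x)$ and $D=D(0)$ are supported in $\mathbb T$.

The next two propositions apply to any smooth $\Gamma$ with $K\neq0$ at $A$, also when marked points coincide.

**Proposition 3.** *The functions $\psi(x)$ satisfy (2.1), with coefficients that form a regular $\Lambda$-periodic solution of (2.2).*

*Proof.* The functions $\psi(x+ie_1)$, $0\le i\le k$, lie in $H^0(D-E(x)+kA)$ and have distinct orders at $A$. By (3.4) this space has dimension at most $k+1$, so they form a basis.

The space contains $\psi(x+e_2)$ when $k=1$, and $\psi(x+e_3)$ when $k=q$. Comparing leading terms at $A$ gives (2.1). Linear independence of the $\psi(x+ie_1)$ then gives (2.2).

By (3.2) and (3.3) we have $\psi(x+\nu)=\chi^\nu\psi(x)$, so the coefficients are periodic.

At the point $B_{x_1+1}$, the functions $\psi(x+e_2)$ and $\psi(x+e_3)$ have the same order as $\psi(x)$. Every $\psi(x+ie_1)$ with $i\ge1$ has higher order. Hence $U(x)\ne0$ and $R_0(x)\neq0$. The same argument at $C_{x_2+1}$ gives $\widetilde R_0(x)\ne0$. ∎

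**Proposition 4.** *The solution in Proposition 3 determines the spectral data.*

*Proof.* Suppose that $\psi$ and $\psi'$ come from two sets of data and give the same solution.

Take a finite linear relation among the $\psi(x)$ with constant coefficients. Choose $x_0$ such that all points involved lie in $x_0+\mathbb N^3$. By (2.1), each of these $\psi(x)$ is a combination of the $\psi(x_0+ie_1)$, $i\geq0$, with coefficients that depend only on the solution. The $\psi(x_0+ie_1)$ are linearly independent, so the same relation holds among the $\psi'(x)$.

Thus $\psi(x)\mapsto\psi'(x)$ extends to an isomorphism of linear spans, and it commutes with multiplication by every $\chi^\nu$. In particular $f$ vanishes on $\Gamma'$, so $f=f'$.

Both spans are torsion-free modules of rank one over the coordinate ring of $\Gamma\cap\mathbb T$. The isomorphism is therefore multiplication by a rational function. Since $\psi(0)=\psi'(0)=1$, we get $\psi=\psi'$.

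The boundary part of (3.5) now gives the marking, and the leading terms at $A$ give the framing. For $k\ge g$ the system $|D+kA|$ has no base points. So $D+kA$ is the pole divisor of a general combination of $\psi(0),\dots,\psi(ke_1)$, which recovers $D$. ∎

Let $\mathcal A$ be the Abel map, and let $z$ be the sum of $\mathcal A(D)$ and the Riemann constant. By Riemann's theorem [15], $\psi(x)$, as a function of $P\in\Gamma$, is proportional to

$$\frac{\theta\big(\mathcal A(P)-z+\mathcal A(E(x))\big)}{\theta\big(\mathcal A(P)-z\big)}\tag{3.6}$$

times a product of prime forms that does not depend on $D$.

A shift of the solution by $y\in\mathbb Z^3$ replaces $\psi(x)$ by $\psi(x+y)/\psi(y)$. It leaves $f$ unchanged, shifts the indices of $B_i,C_i,Q_i,J_i$ cyclically, and sends

$$D\longmapsto D(y)\sim D-E(y).\tag{3.7}$$

### 3.4. Poisson structure and integrals

Let $\lambda,\mu$ be the characters of a basis of $\Lambda$, and let $(\lambda_i,\mu_i)$ be the points of $D$.

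**Theorem 5.** *Let $q\ge1$ and let $\Lambda$ be admissible.*

1. *The initial value problem of Proposition 2 is well-posed, and its phase space $\mathbb C^n$ is birational to $\mathcal S$. The lattice shifts act on the Jacobians by the translations (3.7).*
2. *The shifts preserve a rational Poisson bracket of rank $2g$. The marked roots and the ratios $J_i/J_0$ are Casimirs, and*
$$\{\lambda_i,\mu_j\}=\delta_{ij}\lambda_i\mu_i,\qquad\{\lambda_i,\lambda_j\}=\{\mu_i,\mu_j\}=0.\tag{3.8}$$
3. *The coefficients of $f$ and the symmetric functions of $J_0,\dots,J_{\ell_a-1}$ are integrals in involution, and $n-g$ of them are algebraically independent.*

*In particular, the reduction is Liouville integrable.*

*Proof.* (1) The functions $\psi(x)$ are obtained from the spectral data by linear algebra. So taking initial values defines a rational map $\mathcal S\dashrightarrow\mathbb C^n$. By Propositions 2–4 it is injective on very general points. Both varieties are irreducible of dimension $n$, so the map is birational.

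A dense set of initial values therefore belongs to regular solutions. Hence no denominator in the recursion vanishes identically. The shifts are birational on $\mathcal S$, and so on $\mathbb C^n$.

(2) Let $\mathcal Z$ be the variety of marked roots and ratios $J_i/J_0$. It has dimension $n-2g$. Consider the map

$$\mathcal S\dashrightarrow\mathcal Z\times\operatorname{Sym}^g\mathbb T.$$

Given the roots, the conditions $f(\lambda_i,\mu_i)=0$ are $g$ linear equations for the $g$ interior coefficients. Their determinant is non-zero for general $D$, because no non-zero combination of interior monomials is divisible by $f$. Once $f$ is known, $J_0$ is determined up to a root of unity.

The map is thus generically finite, and it is dominant by dimension. A Poisson bracket extends uniquely to a finite field extension, so (3.8) defines a rational bracket of rank $2g$ on $\mathcal S$. On the fibres over $\mathcal Z$, which we call leaves, its symplectic form is

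$$\omega_D=\sum_{i=1}^g d\log\lambda_i\wedge d\log\mu_i.$$

A shift maps leaves to leaves. It remains to prove that $\omega_{D(y)}=\omega_D$ on a leaf.

Take a local family of general points of a leaf, with parameters $\tau_1,\tau_2$. On the three-dimensional total space of the curves, consider

$$\Omega=d\log\psi(y)\wedge d\log\lambda\wedge d\log\mu=\Omega_0\wedge d\tau_1\wedge d\tau_2.$$

Here $\Omega_0$ is a meromorphic differential on each curve, so its residues add up to zero. By (3.5), the poles in $\mathbb T$ contribute $(\omega_{D(y)}-\omega_D)(\partial_{\tau_1},\partial_{\tau_2})$.

At a boundary point on side $p$, write

$$d\log\lambda\wedge d\log\mu=\pm\,d\log\chi^{\nu_p}\wedge d\log\chi^{\nu'},$$

with $\nu'$ completing $\nu_p$ to a basis. Let $\kappa$ be a fibre coordinate that vanishes along the section traced by this point. The function $\chi^{\nu_p}$ is a unit there, while $\psi(y)$ and $\chi^{\nu'}$ are powers of $\kappa$ times units.

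So $\Omega$ has at most a logarithmic pole along $\kappa=0$, and its residue has the factor $d\log\chi^{\nu_p}|_{\kappa=0}$. This factor is zero, because the roots are constant on a leaf. Hence $\omega_{D(y)}=\omega_D$.

(3) On a fibre of $\mathcal S\to\mathcal B$, each point of $D$ moves on a fixed curve, so $\omega_D$ restricts to zero. These fibres are therefore Lagrangian in the leaves, and all functions on $\mathcal B$ Poisson commute.

The listed functions are invariant under all shifts. They determine a point of $\mathcal B$ up to finitely many choices, and $\dim\mathcal B=n-g$. ∎

### 3.5. Reductions of the QQD scheme

In the basis (2.4), the four normals are

$$a=(-2,-s_1),\qquad b=(-2,s_1+s_2),\qquad c=(2,-s_2),\qquad d=(1,0).$$

So $\Lambda_{\mathbf s}$ is admissible exactly when $s_2(2s_1+s_2)\neq0$. Sides $a$ and $b$ are adjacent, which gives

$$n=|\det(a,b)|+2|\det(c,d)|=2|2s_1+s_2|+2|s_2|=4M.$$

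We have $\ell_d=1$. Exactly one of $\ell_a,\ell_b,\ell_c$ equals $2$ if $\mathbf s\notin2\mathbb Z^2$, and the other two equal $1$. If $\mathbf s\in2\mathbb Z^2$, all three equal $2$. Thus (3.1) gives $g=g_{\mathbf s}$.

**Corollary 6.** *If $s_2(2s_1+s_2)\ne0$, the $\mathbf s$-periodic reduction of the QQD scheme is Liouville integrable. It has an invariant bracket of rank $2g_{\mathbf s}$ and $4M-g_{\mathbf s}$ independent integrals in involution.*

The initial values of [1, §4.3] may be used in place of ours. The proof needs only that $4M$ values determine a regular solution.

The vector $(\psi_{l,m+3},\psi_{l+1,m+2},\psi_{l+2,m+1},\psi_{l+3,m})$ is an eigenvector of the $4\times4$ monodromy matrix of [1], with eigenvalue $\mu$. Since $f$ is irreducible of degree four in $\mu$, it is the characteristic polynomial of that matrix, up to a monomial factor. So the coefficients of $f$ are the staircase integrals, and the framing supplies the one further integral needed when $s_1$ is even.

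**The $(2,-1)$-reduction.** The vertices of $N$ are $(0,2),(1,0),(2,2),(0,4)$. Hence $n=8$ and $g=2$, and there are six integrals, the number found in [1]. The leading term of $(\mu-\lambda)\psi_{l,m+3}$ at $A$ can be read off from (2.3). It shows that the framing variables are, up to sign, the two values of

$$u_{l+1,m}+u_{l+1,m+1}+v_{l,m}-w_{l,m}.$$

These are the 2-integrals $J,J'$ of [1]. The relation $J_0J_1=K$ explains why their product occurs in the characteristic polynomial.

## 4. Dimensional reduction of the HADT equation

Assume $s_2(2s_1+s_2)\neq0$. The initial value problem of [1, §4.1] has dimension $4M$, and its recursion divides only by values of $\sigma$. The two-dimensional gauge group

$$G=\mathbb C^*\times\operatorname{Hom}(\mathbb Z^2/\mathbb Z\mathbf s,\mathbb C^*)$$

acts by multiplying $\sigma$ by a constant and a character. It leaves (1.2) unchanged and is normalised by the shifts.

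Let $\mathcal F$ be the field of rational functions of the initial values, and let $\mathcal F_0=\mathcal F^G$. The field $\mathcal F_0$ is generated by invariant Laurent monomials and has transcendence degree $4M-2$.

### 4.1. The reduced mapping

**Theorem 7.** *The $(4M-2)$-dimensional quotient of the $\mathbf s$-periodic HADT reduction by $G$ is Liouville integrable. It has an invariant bracket of rank $2g_{\mathbf s}$ and $4M-2-g_{\mathbf s}$ independent integrals in involution.*

*Proof.* If $M=1$, then $\mathbf s=\pm(0,1)$ or $\pm(1,-1)$, and $\sigma$ depends on a single index $k$. The equation says that $\sigma_{k-1}\sigma_{k+1}/\sigma_k^2$ is 2-periodic. The quotient map interchanges two coordinates, and the claim holds with the zero bracket.

Now let $M\ge2$, so that $g=g_{\mathbf s}\ge1$. Let $\varepsilon$ take the values $1$ and $(-1)^{s_1}$ on the two basis vectors (2.4). Restrict $f$ by requiring all roots on side $b$ to equal $1$ and all roots on side $c$ to equal $\varepsilon(\nu_c)$.

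Then $\Gamma$ meets the orbits $b$ and $c$ in single points $B$ and $C$. The product of the two roots on side $d$ is fixed, and their sum is free.

The interior coefficients are also free. Since $g\ge1$, for general $f$ we have $K\ne0$ at each of $A,B,C$, and the roots on side $d$ are distinct. There are no base points in $\mathbb T$, so the general $\Gamma$ is again smooth.

Let $\mathcal S_H$ consist of such $f$, a divisor $D$, and framings $t,t',t''$ at $A,B,C$, the last one twisted by $\varepsilon$. This variety is irreducible, and by (3.1)

$$\dim\mathcal S_H=2g+1+(\ell_a-1)+(\ell_b-1)+(\ell_c-1)=4M-2.$$

The function $\psi_{l,m}=\psi(l+m,-m,0)$ has boundary divisor

$$E_{l,m}=(l+m)B-mC-lA.$$

Write its leading terms at $B$ and $C$ as $\beta_{l,m}\,t'_{l+m}$ and $(-1)^l\gamma_{l,m}\,t''_{-m}$. By (3.2), both $\beta$ and $\gamma$ are $\mathbf s$-periodic. Comparing leading terms in (2.3) at $B$ and at $C$ gives

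$$
u_{l,m}=\frac{\beta_{l+1,m}}{\beta_{l,m+1}}=\frac{\gamma_{l+1,m+1}}{\gamma_{l,m+1}},\qquad
v_{l,m}=\frac{\beta_{l,m+3}}{\beta_{l+1,m}},\qquad
w_{l,m}=\frac{\gamma_{l,m+3}}{\gamma_{l+1,m+1}}.\tag{4.1}
$$

The equality of the two expressions for $u$ is the compatibility condition of

$$\sigma_{l,m}=\beta_{l,m}\sigma_{l-1,m},\qquad\sigma_{l,m-1}=\gamma_{l,m}\sigma_{l-1,m}.\tag{4.2}$$

For a non-zero solution $\sigma$ of (4.2), formulae (4.1) become (1.2). So $\sigma$ solves the HADT equation.

The ratio $\sigma_{l+s_1,m+s_2}/\sigma_{l,m}$ is constant. After multiplication by a character of $\mathbb Z^2$, therefore, $\sigma$ is $\mathbf s$-periodic, and it is unique up to $G$. Its $G$-invariant monomials are monomials in $\beta$ and $\gamma$. We obtain a rational map $\mathcal S_H\dashrightarrow\mathbb C^{4M}/G$ that commutes with the shifts.

The $G$-orbit of the initial values determines $u,v,w$. By Proposition 4 it then determines $f$, $D$, $t$ and $\psi$. It also determines $\beta$ and $\gamma$ up to constant factors, and hence $t'$ and $t''$. So the map is injective on very general points. The dimensions agree, and it is birational.

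The proofs of parts (2) and (3) of Theorem 5 now apply unchanged. The Casimirs are the sum of the roots on side $d$ and the ratios $J_i/J_0$ at each of $A,B,C$. ∎

The proof also gives the general solution for $M\geq2$. Put

$$\theta_{l,m}=\theta\big(z-\mathcal A(B)-\mathcal A(E_{l,m})\big).$$

We have $E_{l,m}+A=E_{l-1,m}+B$ and $E_{l,m}+C=E_{l,m-1}+B$. So (3.6) shows that $\beta_{l,m}$ and $\gamma_{l,m}$ are proportional to $\theta_{l,m}/\theta_{l-1,m}$ and $\theta_{l,m-1}/\theta_{l-1,m}$. In each case the proportionality factor is a product of one term independent of $D$ and one independent of $(l,m)$. Hence, up to a constant and a character of $\mathbb Z^2$,

$$\sigma_{l,m}=k_{l,m}\,\theta_{l,m},\tag{4.3}$$

where $k_{l,m}$ does not depend on $D$.

### 4.2. The unreduced mapping

The integrals of Theorem 7 are also integrals of the original $4M$-dimensional map. Their number is $2M$, or $2M+1$ if $\mathbf s\in2\mathbb Z^2$. For $\mathbf s=(2,-1)$ and $(2,-3)$ this is four, as found in [1]. It would be enough for a symplectic map, but no suitable bracket exists.

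**Theorem 8.** *Let $\nu\in\mathbb Z^2$ not be parallel to $\mathbf s$. The shift by $\nu$ on the $4M$-dimensional phase space of the $\mathbf s$-periodic HADT reduction is not Liouville integrable.*

*Proof.* Powers of a Liouville integrable map are Liouville integrable, so we may assume $\nu\in2\mathbb Z^2$. Let $\varphi$ be the shift, regarded as an automorphism of $\mathcal F$. If $M\ge2$, it preserves each Jacobian fibre of $\mathcal S_H$ and acts on it by a translation $z\mapsto z+V$. If $M=1$, it is the identity on $\mathcal F_0$.

Put $h(l,m)=s_2l-s_1m$, so that $h(\nu)\neq0$, and set

$$\xi=\sigma_0,\qquad\eta=\frac{\sigma_\nu}{\sigma_0},\qquad\kappa=\frac{\sigma_0\sigma_{2\nu}}{\sigma_\nu^2}\in\mathcal F_0.$$

Then $\varphi\xi=\xi\eta$ and $\varphi\eta=\eta\kappa$. The group $G$ rescales $\xi$ and $\eta$ independently. So they are algebraically independent over $\mathcal F_0$, and $\mathcal F$ is a finite extension of $\mathcal F_1=\mathcal F_0(\xi,\eta)$.

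*Step 1. No $y\in\mathcal F_0$ satisfies $\varphi y=y+1$.*

This is clear if $M=1$. Otherwise restrict $y$ to a general Jacobian fibre. Its polar set is invariant under the closure of $\mathbb ZV$ in the classical topology. So $y$ is continuous on some compact coset of that closure. This contradicts $y(z+kV)=y(z)+k$.

*Step 2. No non-zero $F\in\mathcal F_0$ satisfies $\kappa^j\varphi F=F$ with $j\ne0$.*

Suppose first that $\varphi^k$ is the identity on $\mathcal F_0$ for some $k\geq1$. The equation then implies

$$\prod_{i=0}^{k-1}(\varphi^i\kappa)^j=1.$$

For any $t\neq0$, the function $\sigma=t^{h^2}$ is a periodic solution, because it makes $u,v,w$ constant. It vanishes nowhere, so the recursion is regular along it. On this solution the product equals $t^{2jk\,h(\nu)^2}$, a contradiction.

Otherwise $V$ has infinite order on a very general fibre. Let $\Theta_i$ be the divisor of $\theta_{i\nu}$ on such a fibre, so that $\varphi^*\Theta_i=\Theta_{i+1}$. By (4.3),

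$$\operatorname{div}\kappa=\Theta_0-2\Theta_1+\Theta_2.$$

The equation for $F$ then shows that $Z=\operatorname{div}F+j(\Theta_1-\Theta_0)$ is invariant under translation by $V$.

Let $H$ be the identity component of the Zariski closure of $\mathbb ZV$, and choose $k\geq1$ with $kV\in H$. The support of $Z$ is a union of cosets of $H$, so some coset misses it. The bundle $\mathcal O(Z)\cong\mathcal O(\Theta_1-\Theta_0)^j$ is translation invariant, and so it is trivial on $H$.

By the theorem of the square, translation by $jkV$ preserves the isomorphism class of the ample bundle $\mathcal O(\Theta_0)|_H$. Only finitely many points of $H$ have this property, and they form a group [16, §6]. So $V$ has finite order, a contradiction.

*Step 3. Every integral in $\mathcal F$ is algebraic over $\mathcal F_0$, and no $y\in\mathcal F$ satisfies $\varphi y=y+1$.*

Let $F\in\mathcal F_1$ be an integral, and expand it as a Laurent series $\sum F_k\xi^k$ over $\mathcal F_0(\eta)$. Then $\eta^k\varphi F_k=F_k$. Since $\varphi$ preserves the order at $\eta=0$, we get $F_k=0$ for $k\neq0$. Expanding in $\eta$ and applying Step 2 gives $F\in\mathcal F_0$.

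For an integral in $\mathcal F$, the coefficients of its minimal polynomial over $\mathcal F_1$ are integrals. So they lie in $\mathcal F_0$.

If $y\in\mathcal F$ satisfies $\varphi y=y+1$, so does its normalised trace to $\mathcal F_1$. So does the constant term of the expansion of that trace in $\xi$ and then in $\eta$. This contradicts Step 1.

*Step 4. Conclusion.*

The infinitesimal generators of $G$ are the derivations $X$ and $Y$ given by $X\sigma_x=\sigma_x$ and $Y\sigma_x=h(x)\sigma_x$. They satisfy

$$\varphi^{-1}X\varphi=X,\qquad\varphi^{-1}Y\varphi=Y+h(\nu)X.\tag{4.4}$$

By Step 3 they annihilate every integral.

Suppose there is an invariant bracket of rank $2r$, with $4M-r$ independent integrals in involution. The derivations that annihilate these integrals form an $r$-dimensional space over $\mathcal F$.

The Hamiltonian vector fields of the integrals lie in this space. They span it, because the kernel of the Poisson tensor has dimension $4M-2r$. Choose a basis $X_1,\dots,X_r$ among them. Each $X_i$ commutes with $\varphi$.

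Write $X=\sum\alpha_iX_i$ and $Y=\sum\delta_iX_i$. By (4.4),

$$\varphi\alpha_i=\alpha_i,\qquad\varphi\delta_i=\delta_i-h(\nu)\alpha_i.$$

Since $X\neq0$, some $\alpha_i$ is non-zero. Then $y=-\delta_i/(h(\nu)\alpha_i)$ satisfies $\varphi y=y+1$, which contradicts Step 3. ∎

## Appendix A. Initial value problems for system (2.2)

We prove Proposition 2. As in [1, §4.2], the equations are displaced relative to each other. Here two weight functions do this for all periods at once.

Fix a basis $\nu_1,\nu_2$ of $\Lambda$, and put $h(x)=\det(\nu_1,\nu_2,x)$ and $h_i=h(e_i)$. In this basis

$$h_1=\det(c,d),\qquad h_2=\det(d,b),\qquad h_3=\det(b,c).$$

If $h(\mathbb Z^3)=\rho\mathbb Z$ with $\rho>0$, each value of $h$ is taken on exactly $\rho$ cosets of $\Lambda$. So a half-open interval whose length $L$ is a multiple of $\rho$ accounts for exactly $L$ cosets. There are three cases, according to which side of $N$ is opposite to side $d$.

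**Side $a$ is opposite to $d$.** Orient the basis so that $\det(a,b)$, $\det(b,d)$, $\det(d,c)$ and $\det(c,a)$ are all negative. Since $\det(a,b)=h_3-qh_2$ and $\det(c,a)=h_3-qh_1$, we get

$$m:=\min(h_1,h_2)>0,\qquad h_3<qm,\qquad n=qh_1+qh_2-h_3.$$

Take as initial values

$$
R_i(x)\ \text{ for }\ 0\le h(x)-(q-i)m<h_2\quad(0\le i<q),\qquad
U(x)\ \text{ for }\ h_3\le h(x)<qh_1.
$$

There are $qh_2+(qh_1-h_3)=n$ of them.

Call $\mathcal E_i(x)$ *forward* if $h(x)\ge(q-i)m$, and *backward* otherwise. A forward equation is solved for $R_i(x+e_2)$, or for $U(x+qe_1)$ if $i=q$. A backward equation is solved for $R_i(x)$, or for $U(x+e_3)$ if $i=q$. This matches the equations bijectively with the non-initial variables.

To order the equations, put $m'=h_1-m\geq0$ and assign two weights.

| | lower weight | upper weight |
|---|---|---|
| $\mathcal E_i(x)$ | $h(x)-(q-i)m$ | $h(x)-(q-i)m'$ |
| $R_i(x)$ | $h(x)-(q-i)m$ | $h(x)-h_2-(q-i)m'$ |
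| $U(x)$ | $h(x)-h_3$ | $h(x)-qh_1$ |

Subtracting the weights of $\mathcal E_i(x)$ from those of its variables gives the following.

| variable | lower | upper |
|---|---|---|
| $R_i(x)$, $i<q$ | $0$ | $-h_2$ |
| $R_i(x+e_2)$, $i<q$ | $h_2$ | $0$ |
| $R_{i-1}(x+e_k)$, $i>0$, $k=1,2$ | $h_k-m\ge0$ | $h_k-\max(h_1,h_2)\le0$ |
| $U(x+e_3)$ | $(q-i)m$ | $\le h_3-qm<0$ |
| $U(x+ie_1)$ | $\ge qm-h_3>0$ | $-(q-i)m$ |

A forward equation contains only variables of non-negative lower weight. These are the initial values and the unknowns of forward equations. By the last column, the forward equations can be solved in order of increasing upper weight, with ties broken by increasing $i$.

By the middle column, the backward equations can then be solved in order of decreasing lower weight, with ties again broken by increasing $i$. Each equation is linear in its unknown, with coefficient $\pm1$ or $\pm U$.

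**Side $b$ is opposite to $d$.** Put

$$e_1'=-e_1,\qquad e_2'=e_2-e_1,\qquad e_3'=e_3-qe_1.$$

This change of basis interchanges the forms $a$ and $b$, and fixes $c$ and $d$. Put also $R_i'=R_{q-1-i}$ and $U'(x)=U(x+(q-1)e_1)$.

The variables in $\mathcal E_{q-i}(x-e_1)$ are then

$$R'_i(x),\quad R'_i(x+e_2'),\quad R'_{i-1}(x+e_1'),\quad R'_{i-1}(x+e_2'),\quad U'(x+e_3'),\quad U'(x+ie_1'),$$

where $R'_{-1}$ and $R'_q$ are constants. This is the pattern of the first case, so the same ordering applies. The coefficients of the unknowns are now $\pm1$ or $\pm R_0$.

**Side $c$ is opposite to $d$.** Interchange $e_1$ and $e_2$, and replace $(U,R)$ by $(-U,\widetilde R)$, as in Section 2. This reduces to the second case. ∎

## References

1. P. E. Spicer, F. W. Nijhoff, P. H. van der Kamp, *Higher analogues of the discrete-time Toda equation and the quotient-difference algorithm*, arXiv:1005.0482.
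2. X.-K. Chang, X.-M. Chen, X.-B. Hu, H.-W. Tam, *About several classes of bi-orthogonal polynomials and discrete integrable systems*, J. Phys. A 48 (2015) 015204.
3. P. H. van der Kamp, G. R. W. Quispel, D.-J. Zhang, *Duality for discrete integrable systems II*, arXiv:1711.05886.
4. A. N. W. Hone, P. H. van der Kamp, G. R. W. Quispel, D. T. Tran, *Integrability of reductions of the discrete KdV and potential KdV equations*, arXiv:1211.6958.
5. A. N. W. Hone, T. E. Kouloukas, *Discrete Hirota reductions associated with the lattice KdV equation*, arXiv:2003.08900.
6. S. Iwao, *Solution of the generalized periodic discrete Toda equation*, arXiv:0711.4857.
7. A. Izosimov, *Pentagram maps and refactorization in Poisson-Lie groups*, arXiv:1803.00726.
8. A. B. Goncharov, R. Kenyon, *Dimers and cluster integrable systems*, arXiv:1107.5588.
9. V. V. Fock, *Inverse spectral problem for GK integrable system*, arXiv:1503.00289.
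10. I. M. Krichever, *Algebraic curves and non-linear difference equations*, Russian Math. Surveys 33 (1978).
11. P. van Moerbeke, D. Mumford, *The spectrum of difference operators and algebraic curves*, Acta Math. 143 (1979).
12. A. Beauville, *Systèmes hamiltoniens complètement intégrables associés aux surfaces K3*, Sympos. Math. 32 (1991).
13. E. K. Sklyanin, *Separation of variables: new trends*, Progr. Theoret. Phys. Suppl. 118 (1995).
14. A. G. Khovanskii, *Newton polyhedra and the genus of complete intersections*, Funct. Anal. Appl. 12 (1978).
15. D. Mumford, *Tata Lectures on Theta I, II*, Birkhäuser, 1983, 1984.
16. D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.
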